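\documentclass[10pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\fib}{fib}
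\DeclareMathOperator{\Tot}{Tot}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}

\title[Integral $p$-adic cohomology via logarithmic forms]{Integral $p$-adic cohomology of open and singular varieties via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ertl, Shiho and Sprang showed that, under resolution of singularities, log crystalline cohomology extends to a finitely generated integral $p$-adic cohomology theory for all varieties over a perfect field of characteristic $p$, and that this theory recovers rigid cohomology rationally. We give a short proof. After reduction modulo $p$, it rests on one computation with line bundles on a blow-up and on the residue sequence.

Reduction modulo $p$ also gives a short proof, without $1$-motives, of their unconditional theorem on cohomology in degree $1$.
\end{abstract}

\maketitle
\tableofcontents

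Let $k$ be a perfect field of characteristic $p>0$, let $W$ be its ring of Witt vectors and put $K=W[1/p]$. A smooth proper $k$-variety with a simple normal crossing divisor has log crystalline cohomology groups, which are finitely generated over $W$. An arbitrary variety has rigid cohomology groups, but these are vector spaces over $K$. One would like a single finitely generated theory over $W$ which extends the former and recovers the latter.

Assuming resolution of singularities, Mokrane \cite{Mo} showed that the log crystalline cohomology of a compactification depends only on the open part. Ertl, Shiho and Sprang \cite{ESS} sheafified the resulting presheaf for the $\cdh$-topology. They obtained a theory $R\Gamma_{\cdh}(-,a_{\cdh}^*A)$ on all varieties, recalled in Definition \ref{def:A}, and proved the following theorem. Our purpose is to give a simpler proof of it.

\begin{theorem*}{\rm (Theorems \ref{thm:cris}, \ref{thm:finite}, \ref{thm:rig})}
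Assume resolution of singularities in the form of Hypothesis \ref{hyp}.
\begin{enumerate}
\item For every $k$-variety $X$, the cohomology groups of $R\Gamma_{\cdh}(X,a_{\cdh}^*A)$ are finitely generated $W$-modules.
\item For every normal crossing pair $(X,\oX)$ there is a functorial quasi-isomorphism
\[R\Gamma_{\cdh}(X,a_{\cdh}^*A)\simeq R\Gamma_{\cris}((X,\oX)/W).\]
\item For every $k$-variety $X$ there is a functorial quasi-isomorphism
\[R\Gamma_{\cdh}(X,a_{\cdh}^*A)\otimes_{\Z}\Q\simeq R\Gamma_{\rig}(X/K).\]
\end{enumerate}
\end{theorem*}

\begin{remark*}
Other approaches are known. Merici \cite{Me} recovers the theory on smooth varieties from logarithmic motives, without assuming weak factorisation. Annala--Hoyois--Iwasa \cite{AHI} and Park \cite{P} use duality in categories of motivic spectra to construct, without resolution, a theory satisfying (ii) for projective $\oX$. Merici--R\"ulling--Saito \cite{MRS} obtain log crystalline cohomology from a tame site, under a strong form of resolution. We need none of these frameworks. Appendix \ref{app} shows that weak factorisation can be dropped from our proof too.
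\end{remark*}

The difficulty lies in (ii). As in \cite{ESS}, we prove independence of the compactification and the Mayer--Vietoris property for blow-up and Nisnevich squares, and then apply Voevodsky's descent criterion. Three observations shorten the argument.

First, these three statements can be tested modulo $p$, where they concern logarithmic differential forms. No lifts to $W_n$, Frobenius lifts or weight filtrations are needed. Second, on a blow-up with exceptional divisor $E$, these forms split, locally on the base, into line bundles $\cO(mE)$. This gives the first two statements at once. Third, the closed part of a Nisnevich square can be stratified and blown up until it is a smooth divisor. This replaces the simplicial compactification of Nisnevich squares in \cite[\S\,1.3]{ESS}. The residue argument for a divisor is taken from \cite{ESS}, and the reduction to it is modelled on the usual d\'evissage for Gysin triangles of motives. For (iii) we use the same rational comparison theorem of Nakkajima as \cite{ESS}.

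Without resolution of singularities, one can form the log crystalline cohomology of a hypercovering built from alterations. The second theorem of \cite{ESS} says when the result is well defined.

\begin{theorem*}{\rm (Theorem \ref{thm:low}, Proposition \ref{prop:high})}
Let $(X_\bullet,\oX_\bullet)$ be a normal crossing hypercovering of a $k$-variety $X$ such that $X_0\to X$ is generically \'etale.
\begin{enumerate}
\item For $i=0,1$, the group $H^i_{\cris}((X_\bullet,\oX_\bullet)/W)$ depends only on $X$.
\item For each $i\geqslant2$ this fails, already for finite \'etale hypercoverings of $\mathbb{A}^2$.
\end{enumerate}
\end{theorem*}

The proofs for $i=1$ by Andreatta--Barbieri-Viale \cite{ABV} (for $p\geqslant3$) and in \cite{ESS} use Picard $1$-motives and Dieudonn\'e theory. Reduction modulo $p$ leaves only the descent of a section of an $\cO$-torsor. The counterexample is a variant of the Artin--Schreier examples in \cite{ESS} and \cite{AC}.

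\subsection*{Conventions}
We put $W_n=W/p^n$. Varieties are reduced separated $k$-schemes of finite type, and their fibre products carry the reduced structure. We write $\Var_k$ and $\Sm_k$ for the categories of all and of smooth varieties. A \emph{smooth blow-up} is the blow-up of a smooth variety in a smooth nowhere dense centre. A presheaf of complexes has the \emph{Mayer--Vietoris property} for a square if it takes it to a homotopy Cartesian square. We write $\fib$ for the mapping cone shifted by $-1$.

\section{The proof under resolution of singularities}

\subsection{Hypotheses and definitions}

A \emph{geometric pair} $(X,\oX)$ is a proper variety $\oX$ with a dense open subset $X$. Morphisms of pairs are morphisms of the proper varieties respecting the open parts. Finite limits of pairs exist: take the closure of the limit of the open parts in the limit of the proper varieties. If $\oX$ is smooth and $D=\oX\setminus X$ is a simple normal crossing divisor, we speak of a \emph{normal crossing pair} (\emph{$nc$-pair}) and of an \emph{$nc$-compactification} of $X$.

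Let $D$ be a simple normal crossing divisor on a smooth variety. A smooth closed subvariety $Z$ has \emph{normal crossings} with $D$ if locally there are \'etale coordinates $x_1,\dots,x_d$ and subsets $B,L\subset\{1,\dots,d\}$ with
\begin{equation}\label{eq:coord}
Z=\{x_i=0\text{ for all }i\in B\},\qquad D=\Bigl\{\prod_{i\in L}x_i=0\Bigr\}.
\end{equation}

Throughout this section we assume the following. Each item is contained in the hypotheses of \cite[\S\,1.1]{ESS}.

\begin{hypothesis}\label{hyp}\leavevmode
\begin{itemize}
\item[(R1)] Every variety receives a proper birational morphism from a smooth variety which is an isomorphism over its smooth locus.
\item[(R2)] Every proper birational morphism $Y\to X$ of smooth varieties is dominated by a sequence of smooth blow-ups of $X$.
\item[(R3)] Every smooth compactification of a smooth variety $X$ is dominated by an $nc$-compactification of $X$.
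\item[(R4)] Let $Z\subset X$ be smooth and closed. Every $nc$-compactification of $X$ is dominated by one in which the closure of $Z$ is smooth and has normal crossings with the boundary.
\item[(R5)] (Weak factorisation.) For a morphism $\oX'\to\oX$ of $nc$-compactifications of $X$, there is a chain $\oX'=V_0,\dots,V_l=\oX$ of $nc$-compactifications dominating $\oX$ with the following property. Of two consecutive members, one is the blow-up of the other in a smooth centre which lies in the boundary and has normal crossings with it.
\end{itemize}
\end{hypothesis}

Let $f\colon X'\to X$ be a morphism with $X'$ smooth, and let $\oX$ compactify $X$. By Nagata's theorem, and by (R1) and (R3) applied to the closure of the graph, $f$ extends to all sufficiently fine $nc$-compactifications of $X'$. The extension is unique. In particular, the $nc$-compactifications of a smooth variety form a cofiltered ordered set.

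By (R1) and Noetherian induction, every variety has a proper $\cdh$-covering by a smooth variety. So $\cdh$-sheaves on $\Var_k$ are the same as sheaves on $\Sm_k$ for the induced topology \cite[III, Thm.\,4.1]{SGA4}. We write $a_{\cdh}^*$ for sheafification.

\begin{definition}\label{def:A}
For an $nc$-pair $(X,\oX)$ with boundary $D$, let $A_n(X,\oX)$ be the Godement complex computing $R\Gamma(\oX,W_n\Omega^*_{\oX}(\log D))$. It is functorial in the pair. For smooth $X$ put
\[A_n(X)=\varinjlim_{\oX}A_n(X,\oX).\]
By the extension property above, $A_n$ is a presheaf of complexes on $\Sm_k$. For any variety $X$ put
\[R\Gamma_{\cdh}(X,a_{\cdh}^*A)=R\varprojlim_nR\Gamma_{\cdh}(X,a_{\cdh}^*A_n).\]
\end{definition}

We use the following standard facts on log crystalline cohomology (\cite[\S\,6]{K}, \cite[\S\S\,2--4]{HK}). The complex $A(X,\oX)=R\varprojlim A_n(X,\oX)$ is perfect over $W$ and computes $R\Gamma_{\cris}((X,\oX)/W)$. The projections induce quasi-isomorphisms
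\begin{equation}\label{eq:modp}
A(X,\oX)\otimes^L_Wk\simeq A_n(X,\oX)\otimes^L_{W_n}k\simeq A_1(X,\oX)=R\Gamma(\oX,\Omega^*_{\oX}(\log D)).
\end{equation}

\subsection{Logarithmic forms on a blow-up}

The statements of the next lemma are essentially known. For (i) see \cite{BPO} and \cite[Thm.\,6.1]{KM}; for (ii) with $D=\emptyset$ see \cite[IV]{Gr} and \cite{RYYY}. We deduce both from a logarithmic form of the Euler sequence.

\begin{lemma}\label{lem:local}
Let $D$ be a simple normal crossing divisor on a smooth variety $P$, and let $\pi\colon P'\to P$ be a smooth blow-up whose centre $Z$ has normal crossings with $D$. Put $E=\pi^{-1}(Z)$ and $D'=\pi^{-1}(D)_{\rm red}$, and let $q\geqslant0$.
\begin{enumerate}
\item If $Z\subset D$, then $\Omega^q_P(\log D)\xrightarrow{\sim}R\pi_*\Omega^q_{P'}(\log D')$.
\item Suppose that no component of $Z$ lies in $D$. Let $\cK^q$ and $\cK'^q$ be the kernels of the surjections
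\[\Omega^q_P(\log D)\to\Omega^q_Z(\log D|_Z),\qquad\Omega^q_{P'}(\log D')\to\Omega^q_E(\log D'|_E).\]
Then $\cK^q\xrightarrow{\sim}R\pi_*\cK'^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work near a point of $Z$, with coordinates \eqref{eq:coord}. Put $b=|B|$ and $S=B\setminus L$. Then $|S|<b$ in case (i), and $S=B$ in case (ii).

The sheaf $\cO_E(mE)$ is $\cO(-m)$ on the $\mathbb{P}^{b-1}$-bundle $E\to Z$, so $R\pi_*\cO_E(mE)=0$ for $0<m<b$. Also $R\pi_*\cO_{P'}=\cO_P$ and $R\pi_*\cO_E=\cO_Z$. The sequences $0\to\cO((m-1)E)\to\cO(mE)\to\cO_E(mE)\to0$ therefore give
\begin{equation}\label{eq:line}
R\pi_*\cO(-E)=\mathcal{I}_Z,\qquad R\pi_*\cO(mE)=\cO_P\quad(0\leqslant m<b).
\end{equation}

Let $\omega_i=d\log x_i$ for $i\in L$ and $\omega_i=dx_i$ otherwise. The wedge products $\omega_I$ with $|I|=q$ form a basis of $\Omega^q_P(\log D)$. We claim that
\begin{equation}\label{eq:split}
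\Omega^q_{P'}(\log(D'\cup E))=\bigoplus_{|I|=q}\cO(m_IE)\,\omega_I,\qquad m_I=|I\cap S|.
\end{equation}
It suffices to treat $q=1$. On the chart indexed by $r\in B$ we have coordinates $y_i=x_i/x_r$ for $i\in B\setminus\{r\}$ and $y_i=x_i$ otherwise, and $E=\{x_r=0\}$. The left side has the basis $\eta_i=d\log y_i$ for $i\in L\cup\{r\}$ and $\eta_i=dy_i$ otherwise. The right side has the basis $\theta_i=\omega_i/x_r$ for $i\in S$ and $\theta_i=\omega_i$ otherwise. These bases are related by the triangular substitution
\[\theta_i=\begin{cases}\eta_i&\text{if }i=r\text{ or }i\notin B,\\ \eta_i+\eta_r&\text{if }i\in(B\cap L)\setminus\{r\},\\ \eta_i+y_i\eta_r&\text{if }i\in S\setminus\{r\}.\end{cases}\]
This proves \eqref{eq:split}.

In case (i) we have $E\subset D'$ and $0\leqslant m_I<b$, so \eqref{eq:line} and \eqref{eq:split} give the assertion. In case (ii) we have $\cK'^q=\Omega^q_{P'}(\log(D'+E))(-E)$ by \cite[2.3]{EV}. Hence
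\[R\pi_*\cK'^q=\bigoplus_IR\pi_*\cO((m_I-1)E)\,\omega_I=\bigoplus_{m_I=0}\mathcal{I}_Z\,\omega_I\oplus\bigoplus_{m_I>0}\cO_P\,\omega_I=\cK^q.\qedhere\]
\end{proof}

\subsection{Mayer--Vietoris properties modulo $p$}

By the Hodge filtration, Lemma \ref{lem:local} also holds for the logarithmic de Rham complexes.

\begin{proposition}\label{prop:indep}
For every $nc$-pair $(X,\oX)$, the map $A_1(X,\oX)\to A_1(X)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
In a chain as in (R5), each blow-up induces a quasi-isomorphism by Lemma \ref{lem:local}(i). By descending induction on $j$, all the maps $A_1(X,\oX)\to A_1(X,V_j)$ are quasi-isomorphisms. So every transition map in the filtered colimit defining $A_1(X)$ is one.
\end{proof}

\begin{proposition}\label{prop:blowup}
The presheaf $A_1$ has the Mayer--Vietoris property for the square of a smooth blow-up $\tX\to X$ with centre $Z$ and exceptional divisor $E$:
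\[\begin{CD}E@>>>\tX\\@VVV@VVV\\Z@>>>X.\end{CD}\]
\end{proposition}

\begin{proof}
Choose $\oX$ as in (R4) and blow up the closure $\oZ$ of $Z$. This extends the square to a square of $nc$-pairs, on which we may compute $A_1$ by Proposition \ref{prop:indep}. The fibres of the two horizontal restriction maps are then the hypercohomology of $\cK^*$ and of $\cK'^*$. Apply Lemma \ref{lem:local}(ii).
\end{proof}

A \emph{Nisnevich square} is given by an \'etale morphism $f\colon X'\to X$ and a closed subvariety $Z\subset X$ such that $Z'=f^{-1}(Z)$ maps isomorphically to $Z$. Its corners are $X$, $X'$, $X\setminus Z$ and $X'\setminus Z'$.

\begin{proposition}\label{prop:nis}
The presheaf $A_1$ has the Mayer--Vietoris property for Nisnevich squares in $\Sm_k$.
\end{proposition}

\begin{proof}
Put $F_Z(X)=\fib(A_1(X)\to A_1(X\setminus Z))$. We must show that $f^*\colon F_Z(X)\to F_{Z'}(X')$ is a quasi-isomorphism.

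\emph{Step 1: $Z$ is a smooth divisor.} By (R4), choose an $nc$-pair $(X,\oX)$ with boundary $D$ such that $\oZ$ is smooth and $D+\oZ$ has simple normal crossings. Then choose such a pair $(X',\oX')$ for $Z'$, fine enough that $f$ extends to it. We have the residue sequence \cite[2.3]{EV}
\[0\to\Omega^*_{\oX}(\log D)\to\Omega^*_{\oX}(\log(D+\oZ))\to\Omega^{*-1}_{\oZ}(\log D|_{\oZ})\to0\]
and its analogue on $\oX'$. Residues commute with pullback. Indeed, this is an equality of sections of locally free sheaves on $\oZ'$, and it holds on the dense open subset $Z'$, where $f$ is \'etale. By Proposition \ref{prop:indep}, the map $F_Z(X)\to F_{Z'}(X')$ is thus identified with $A_1(Z)[-2]\to A_1(Z')[-2]$. This is an isomorphism because $Z'\cong Z$.

\emph{Step 2: $Z$ is smooth and connected.} If $Z$ is a component of $X$, then $F_Z(X)\simeq A_1(Z)$ and the claim is clear. Otherwise let $\tX$ be the blow-up of $Z$, with exceptional divisor $E$. Since $\tX\setminus E=X\setminus Z$, there is a distinguished triangle
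\[\fib(A_1(X)\to A_1(\tX))\to F_Z(X)\to F_E(\tX)\to.\]
It maps to the corresponding triangle for $X'$, because blowing up commutes with \'etale base change. By Proposition \ref{prop:blowup}, the first term is $\fib(A_1(Z)\to A_1(E))$, and $f$ changes neither $Z$ nor $E$. On the third term $f^*$ is a quasi-isomorphism by Step 1. So it is one on the middle term.

\emph{Step 3: the general case.} We use Noetherian induction on $Z$, the empty case being trivial. As $k$ is perfect, there is a closed subvariety $T\subsetneq Z$ such that $Z\setminus T$ is smooth and connected. The triangle
\[F_T(X)\to F_Z(X)\to F_{Z\setminus T}(X\setminus T)\to\]
is compatible with $f^*$. The induction hypothesis applies to the first term and Step 2 to the third.
\end{proof}

\subsection{Descent and comparison with log crystalline cohomology}

An \emph{abstract blow-up square} is given by a closed subvariety $Z\subset X$ and a proper morphism to $X$ which is an isomorphism over $X\setminus Z$. These squares and the Nisnevich squares generate the $\cdh$-topology. We use three general facts.
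\begin{itemize}
\item[(a)] Each such square gives a Mayer--Vietoris short exact sequence of free abelian $\cdh$-sheaves. Hence $\cdh$-hypercohomology has the Mayer--Vietoris property for it (\cite[Lem.\,2.18]{V1}, \cite[Thm.\,2.2]{V2}).
\item[(b)] Every $\cdh$-covering of $X$ has a refinement $U\to Y\to X$, where $U\to Y$ is a Nisnevich covering, $Y\to X$ is proper, and every point of $X$ lifts to $Y$ with the same residue field \cite[Prop.\,5.9]{SV}.
\item[(c)] An abelian presheaf on $\Sm_k$ which vanishes on $\emptyset$ and takes Nisnevich squares to Cartesian squares is a Nisnevich sheaf \cite[\S\,3, Prop.\,1.4]{MV}.
\end{itemize}

The following criterion is due to Voevodsky (see \cite{V2} and \cite[\S\,3]{CHSW}). For complexes which are bounded below it has a short proof, which we include.

\begin{lemma}\label{lem:criterion}
Let $F$ be a presheaf of complexes in non-negative degrees on $\Sm_k$, with $F(\emptyset)=0$. Suppose that $F$ has the Mayer--Vietoris property for Nisnevich squares and for smooth blow-ups. Then $F(X)\to R\Gamma_{\cdh}(X,a_{\cdh}^*F)$ is a quasi-isomorphism for every smooth $X$.
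\end{lemma}

\begin{proof}
Let $I$ be an injective resolution of $a_{\cdh}^*F$, and let $C$ be the cone of $F\to I$ on $\Sm_k$. It is bounded below, it has both Mayer--Vietoris properties by (a), and its cohomology presheaves vanish $\cdh$-locally.

Suppose that $C$ is not acyclic, and let $h$ be its lowest non-zero cohomology presheaf. The long exact sequences show that $h$ takes both kinds of squares to Cartesian squares. By (c), it is a Nisnevich sheaf. Choose a connected smooth $X$ of minimal dimension with a section $0\ne s\in h(X)$. Then $h$ vanishes on the centres of any sequence $X'\to X$ of smooth blow-ups, so $h(X)\to h(X')$ is injective.

The section $s$ vanishes on a $\cdh$-covering of $X$. Refine this covering to $U\to Y\to X$ as in (b). The closure in $Y$ of a lift of the generic point is proper and birational over $X$. By (R1) and (R2), some sequence $X'\to X$ of smooth blow-ups therefore factors through $Y$. Now $s$ vanishes on the Nisnevich covering $U\times_YX'$ of $X'$, hence on $X'$, hence on $X$. This is a contradiction.
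\end{proof}

\begin{theorem}\label{thm:cris}
For an $nc$-pair $(X,\oX)$ and $n\geqslant1$, the natural maps
\[A_n(X,\oX)\to A_n(X)\to R\Gamma_{\cdh}(X,a_{\cdh}^*A_n)\]
are quasi-isomorphisms. Hence $R\Gamma_{\cris}((X,\oX)/W)\simeq R\Gamma_{\cdh}(X,a_{\cdh}^*A)$, functorially in the pair.
\end{theorem}

\begin{proof}
A complex $M$ of $W_n$-modules with $M\otimes^L_{W_n}k\simeq0$ is acyclic, because $W_n$ is a successive extension of copies of $k$. By \eqref{eq:modp} and passage to the colimit, $A_n(Y)\otimes^L_{W_n}k\simeq A_1(Y)$ for smooth $Y$. Apply this to the cone of the first map and to the total complexes of our squares. We find that Propositions \ref{prop:indep}, \ref{prop:blowup} and \ref{prop:nis} hold for $A_n$ as well. Lemma \ref{lem:criterion} then handles the second map. Finally take $R\varprojlim_n$.
\end{proof}

\subsection{Finiteness and comparison with rigid cohomology}

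\begin{theorem}\label{thm:finite}
For a variety $X$ of dimension $d$, the $W$-modules $H^i_{\cdh}(X,a_{\cdh}^*A)$ are finitely generated, and they vanish unless $0\leqslant i\leqslant2d$.
\end{theorem}

\begin{proof}
Write $H^i(X)$ for these modules; they vanish for $i<0$ by construction. For smooth $X$, Theorem \ref{thm:cris} identifies them with the cohomology of a perfect complex. By \eqref{eq:modp} its reduction modulo $p$ has cohomology in degrees at most $2d$, and Nakayama's lemma applies.

In general, take $X'\to X$ as in (R1). The singular locus $Z$ of $X$ and its preimage $Z'$ have dimension less than $d$. By (a), the sequence
\[H^{i-1}(Z')\to H^i(X)\to H^i(X')\oplus H^i(Z)\]
is exact, and we conclude by induction on $d$.
\end{proof}

A \emph{normal crossing hypercovering} (\emph{$nc$-hypercovering}) $\bX$ of a variety $X$ consists of a compactification $\oX$ and a split simplicial $nc$-pair $(X_\bullet,\oX_\bullet)$ over $(X,\oX)$, such that $X_\bullet\to X$ is a proper hypercovering. By properness and density, $X_m$ is then the full preimage of $X$ in $\oX_m$. Morphisms are compatible morphisms of the simplicial pairs and of the base pairs. We say that $\bX$ is \emph{of $\cdh$-type} if $X_\bullet\to X$ is also a $\cdh$-hypercovering. Put
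\[A(\bX)=R\varprojlim_n\Tot A_n(X_\bullet,\oX_\bullet).\]

We quote the following result. It builds on Shiho's comparison theorem \cite{Sh} and Tsuzuki's proper descent \cite{Ts}, and it does not require Hypothesis \ref{hyp}.

\begin{theorem}[{\cite[Cor.\,7.7, Cor.\,11.7]{N}}]\label{thm:N}
For an $nc$-hypercovering $\bX$ of $X$, the complex $A(\bX)$ computes $R\Gamma_{\cris}((X_\bullet,\oX_\bullet)/W)$. There is an isomorphism $R\Gamma_{\rig}(X/K)\simeq A(\bX)\otimes_{\Z}\Q$ in the derived category, functorial in $\bX$.
\end{theorem}

\begin{construction}\label{con}
Let $Y_\bullet$ be a simplicial geometric pair over $(X,\oX)$ whose open part is a proper hypercovering of $X$. We recall how to build a split simplicial $nc$-pair $\bX$ over $Y_\bullet$ (\cite[V$^{\rm bis}$, 5.1]{SGA4}, \cite[6.2]{D}). Put $T_0=Y_0$. Given the $(m-1)$-truncation of $\bX$, form the geometric pair
\[T_m=Y_m\times_{(\cosk_{m-1}Y_\bullet)_m}(\cosk_{m-1}\bX)_m.\]
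Choose a morphism $N_m\to T_m$ from an $nc$-pair which is proper on the open parts. Level $m$ of $\bX$ is the disjoint union of $N_m$ and the degenerate copies of the $N_j$ with $j<m$.

The map $T_m\to(\cosk_{m-1}\bX)_m$ is a base change of the corresponding map for $Y_\bullet$. So $\bX$ is an $nc$-hypercovering if, on open parts, $N_0\to X$ and the maps $N_m\to T_m$ for $m\geqslant1$ are surjective. It is of $\cdh$-type if, on open parts, $Y_\bullet$ is a $\cdh$-hypercovering and all $N_m\to T_m$ are $\cdh$-coverings. By (R1) and (R3), such $N_m$ exist.
\end{construction}

\begin{theorem}\label{thm:rig}
There is an isomorphism $R\Gamma_{\rig}(X/K)\simeq R\Gamma_{\cdh}(X,a_{\cdh}^*A)\otimes_{\Z}\Q$ in the derived category, functorial in $X\in\Var_k$.
\end{theorem}

\begin{proof}
Construction \ref{con} with constant $Y_\bullet$ gives an $nc$-hypercovering $\bX$ of $\cdh$-type. By Theorem \ref{thm:cris} and cohomological descent along $\cdh$-hypercoverings, $A(\bX)\simeq R\Gamma_{\cdh}(X,a_{\cdh}^*A)$. Together with Theorem \ref{thm:N}, this gives an isomorphism $c_{\bX}$ of the required form which commutes with morphisms of $nc$-hypercoverings.

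Let $f\colon X'\to X$ be a morphism, and let $\bX'$ and $\bX$ be any $nc$-hypercoverings of $\cdh$-type of $X'$ and $X$. Then $X'_\bullet\times_XX_\bullet$ is a proper $\cdh$-hypercovering of $X'$. Its closure in $\oX'_\bullet\times\oX_\bullet$ lies over the closure of the graph of $f$ in $\oX'\times\oX$. Construction \ref{con} now gives an $nc$-hypercovering $\bX''$ of $X'$, of $\cdh$-type, mapping to $\bX'$ over the identity and to $\bX$ over $f$. Therefore
\[c_{\bX'}\circ f^*=c_{\bX''}\circ f^*=f^*\circ c_{\bX}.\]
For $f=\mathrm{id}$ this shows that $c_{\bX}$ is independent of $\bX$. For general $f$ it is the functoriality.
\end{proof}

\section{Hypercoverings by alterations}

In this section we do not assume Hypothesis \ref{hyp}. As in \cite[Appendix C]{ESS}, a \emph{generically \'etale} morphism is one which is \'etale on a dense open subset of its source. In particular, every component of the source dominates a component of the target.

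\subsection{Independence in degrees $0$ and $1$}

\begin{lemma}\label{lem:torsor}
Let $g\colon\bX'\to\bX$ be a morphism of $nc$-hypercoverings over the identity of $X$, such that $g_0\colon X'_0\to X_0$ is surjective and generically \'etale. Then $g^*\colon H^i(\oX_\bullet,\cO)\to H^i(\oX'_\bullet,\cO)$ is bijective for $i=0$ and injective for $i=1$.
\end{lemma}

\begin{proof}
Let $T$ be an $\cO$-torsor on $\oX_\bullet$. We show that every section $s'$ of $g^*T$ comes from a unique section of $T$. This gives the assertion for $i=1$, and for trivial $T$ it gives the assertion for $i=0$. Uniqueness holds because $g_0$ is surjective.

For $x\in X(\overline{k})$, the fibres of $X_\bullet(\overline{k})$ and $X'_\bullet(\overline{k})$ over $x$ are contractible simplicial sets, by the hypercovering condition. The fibres of $T$ form a local system on the first, so they are all identified with a single set $T_x$. As the second is connected, $s'$ takes a single value $s(x)\in T_x$ at all points above $x$.

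Choose a dense open subset $V\subset X_0$ over which $g_0$ is finite \'etale, and let $V'$ be its preimage. The two pullbacks of $s'$ to the reduced scheme $V'\times_VV'$ agree at all $\overline{k}$-points, so they agree. Hence $s'$ descends to a section $s$ of $T$ over $V$.

In a local trivialisation, $s$ is a rational function on the normal variety $\oX_0$ which becomes regular under the proper surjection $\oX'_0\to\oX_0$. It is therefore integral over $\cO_{\oX_0}$, hence regular, and $g_0^*s=s'$. As $g_0$ is surjective, $s$ takes the value $s(x)$ at every point of $X_0(\overline{k})$ above $x$. So its two pullbacks to $\oX_1$ agree at the dense set of points $X_1(\overline{k})$, and hence everywhere. Thus $s$ is a section of $T$ on $\oX_\bullet$.
\end{proof}

\begin{theorem}\label{thm:low}
Let $\bX$ be an $nc$-hypercovering of $X$ such that $X_0\to X$ is generically \'etale. For $i=0,1$, the module $H^i(A(\bX))$ is torsion-free, and its image in $H^i_{\rig}(X/K)$ depends only on $X$.
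\end{theorem}

\begin{proof}
By \eqref{eq:modp}, we have $A(\bX)\otimes^L_Wk\simeq R\Gamma(\oX_\bullet,\Omega^*(\log D_\bullet))$. This has no cohomology in negative degrees, so $H^0(A(\bX))$ is torsion-free. An element of $H^0(\oX_\bullet,\cO)$ lies in the finite \'etale $k$-algebra $H^0(\oX_0,\cO)$, so its Teichm\"uller lift is closed and lifts it to $H^0(A(\bX))$. Thus reduction modulo $p$ is surjective on $H^0$, which means that $H^1(A(\bX))$ is torsion-free.

Any two hypercoverings as in the statement have a common refinement mapping to each as in Lemma \ref{lem:torsor}. To see this, apply Construction \ref{con} to their fibre product, as in the proof of Theorem \ref{thm:rig}. The $N_m$ are supplied by de Jong's theorem \cite[Thm.\,4.1]{dJ}, which provides generically \'etale alterations by $nc$-pairs since $k$ is perfect. In level $0$ we alter only the components which dominate a component of $X$.

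So let $g\colon\bX'\to\bX$ be as in Lemma \ref{lem:torsor}, and let $Q$ be the cone of $A(\bX)\to A(\bX')$. By Theorem \ref{thm:N}, the cohomology of $Q$ is $p$-power torsion. Filter the logarithmic de Rham complexes with the three graded pieces
\[\cO,\qquad\Omega^1(\log D_\bullet)[-1],\qquad\Omega^{\geqslant2}(\log D_\bullet).\]
On the cohomology of each piece, $g^*$ is bijective in degrees $\leqslant0$ and injective in degree $1$. For the first piece this is Lemma \ref{lem:torsor}. For the second it holds because a generically \'etale surjection does not kill a non-zero $1$-form. For the third the groups in question vanish.

Hence $H^j(Q\otimes^L_Wk)=0$ for $j\leqslant0$, so $p$ is injective on $H^j(Q)$ for $j\leqslant1$. Being $p$-power torsion, these groups vanish. Thus $g^*$ is bijective on $H^0$ and $H^1$.
\end{proof}

\subsection{Dependence in higher degrees}

\begin{proposition}\label{prop:high}
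There are two finite \'etale $nc$-hypercoverings of $X=\mathbb{A}^2$ whose log crystalline cohomology differs in every degree $i\geqslant2$.
\end{proposition}

\begin{proof}
Let $\oX=\mathbb{P}^1\times\mathbb{P}^1$. The sheaves $\Omega^1(\log D)=\cO(-1,0)\oplus\cO(0,-1)$ and $\Omega^2(\log D)=\cO(-1,-1)$ have no cohomology. By \eqref{eq:modp} and Nakayama's lemma, $W\to A(X,\oX)$ is a quasi-isomorphism. So the constant hypercovering has no cohomology in positive degrees.

The map $(x,y)\mapsto(x^p-x,y^p-y)$ is a Galois covering of $X$ with group $G=(\Z/p)^2$. Both the map and the action extend to $\oX$. Its \v{C}ech nerve thus extends to an $nc$-hypercovering $\bX$ with terms $(X,\oX)\times G^m$, and $A(\bX)\simeq R\Gamma(G,W)$. Now
\[R\Gamma(\Z/p,W)\simeq W\oplus\bigoplus_{j\geqslant1}k[-2j],\qquad k\otimes^L_Wk\simeq k\oplus k[1].\]
By the K\"unneth formula, $H^i(G,W)\ne0$ for every $i\geqslant2$.
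\end{proof}

\appendix
\section{Removing weak factorisation}\label{app}

The proof above used (R5) only in Proposition \ref{prop:indep}. The following substitute shows that the first theorem of the introduction holds under (R1)--(R4) alone.

\begin{proposition}
Assume {\rm (R1)} and {\rm (R2)}. A morphism $f\colon\oX'\to\oX$ of $nc$-compactifications of $X$ induces isomorphisms
\[H^i(\oX,\Omega^q(\log D))\xrightarrow{\sim}H^i(\oX',\Omega^q(\log D'))\qquad\text{for all }i,q.\]
\end{proposition}

\begin{proof}
Fix $r\geqslant0$, and let $I$ be an injective resolution of $a_{\cdh}^*\Omega^r$. The presheaf $Y\mapsto R\Gamma(Y,\Omega^r)$ has the Mayer--Vietoris property for Nisnevich squares by \'etale descent, and for smooth blow-ups by Lemma \ref{lem:local}(ii). Lemma \ref{lem:criterion} gives $R\Gamma(Y,\Omega^r)\simeq I(Y)$ for smooth $Y$. (For the eh-topology this is a theorem of Geisser \cite{Ge}.)

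Let $I(\oX,D)$ be the kernel of the surjection $I(\oX)\to I(D)$. Sections of $\Omega^r(\log D)(-D)$ restrict to zero on every component of $D$. So this sheaf maps to the complex of flasque sheaves $V\mapsto I(V,V\cap D)$ on $\oX$, and we obtain a natural map
\begin{equation}\label{eq:compact}
R\Gamma(\oX,\Omega^r(\log D)(-D))\to I(\oX,D).
\end{equation}
It is a quasi-isomorphism, by induction on the number of smooth divisors whose sum is $D$. Indeed, write $D=D_1+D^\circ$ with $D_1$ smooth. The exact sequence \cite[2.3]{EV}
\[0\to\Omega^r(\log D)(-D)\to\Omega^r(\log D^\circ)(-D^\circ)\to\Omega^r_{D_1}(\log D^\circ|_{D_1})(-D^\circ|_{D_1})\to0\]
is compatible with the sequence $0\to I(\oX,D)\to I(\oX,D^\circ)\to I(D_1,D_1\cap D^\circ)\to0$. The latter is exact by (a), applied to the closed covering $D=D_1\cup D^\circ$.

Since $f$ is an isomorphism over $X$, (a) also gives $I(\oX,D)\cong I(\oX',D')$. By \eqref{eq:compact}, $f^*$ is bijective on the cohomology of $\Omega^r(\log D)(-D)$ for every $r$.

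We may assume $X$ connected of dimension $d$. By Serre duality, the pairing
\[H^i(\oX,\Omega^q(\log D))\times H^{d-i}(\oX,\Omega^{d-q}(\log D)(-D))\to H^d(\oX,\Omega^d)\]
is perfect over the field $H^0(\oX,\cO)=H^0(\oX',\cO)$, and likewise on $\oX'$. These pairings are compatible with $f^*$. We have shown that $f^*$ is bijective on the second factor, and also on the target, which is the case $r=d$. Hence it is bijective on the first factor.
\end{proof}

\end{document}
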